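\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\hD}{\widehat D}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sltwo}{\mathrm{sl}_2}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}

\begin{document}

\title{Scalar evolution equations of arbitrary order possessing an
irreducible sl$_2$-valued zero curvature representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We list, up to contact transformations, the scalar evolution equations of
order $n\ge2$ with an irreducible $\sltwo$-valued zero curvature
representation. The list is complete for every $n\ne3,5,7,9,11$. In these
five orders it is complete apart from representations whose jet order $k\ge1$
violates the inequality $n\ge2k+3$. Such representations exist for exactly
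eight pairs $(n,k)$.
\end{abstract}

An $\sltwo$-valued zero curvature representation (ZCR) that reduces to a
proper subalgebra amounts to a chain of conservation laws. Irreducible ones
are harder to find. Marvan~\cite{M} proved that the second order scalar
evolution equations possessing one form, up to contact transformations, a
single class depending on a function of $t,x$. He assumed nothing about the
form of the equation or about the derivatives on which the ZCR depends.

In higher orders, the results known to us restrict the equation or the ZCR.
Sakovich's method of cyclic bases~\cite{Sa1,Sa2} gives all equations that
admit a ZCR with a prescribed $x$-part, and in~\cite{Sa2} it extends Marvan's
class to all orders. It does not say which $x$-parts can occur in a given
order. Equations of any order describing pseudospherical surfaces were
characterized in~\cite{C-T,K-T,Rey}, for $x$-parts free of derivatives of the
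unknown. Explicit lists in orders two to five~\cite{CF-S,R-T,CF-T,GN} rest on
further assumptions. Igonin and Manno~\cite{I-M1,I-M2} allow ZCR's of any jet
order and any Lie algebra. For $u_t=u_{2q+1}+f(t,x,u,\dots,u_{2q-1})$,
$q=1,2,3$, they show that jet orders above $0,1,3$, respectively, contribute
only central extensions.

Here we treat Marvan's problem in every order $n\ge2$, with no restriction of
either kind. We find four families given by closed formulas. Three contain
free functions, and the fourth contains the general solution of one linear
first order equation. They exhaust all cases if $n$ is even or $n\ge13$.
Anything outside them must have
\begin{equation}\label{pairs}
(n,k)=(3,1),\ (3,2),\ (5,2),\ (5,3),\ (7,3),\ (7,4),\ (9,4),\ (11,5),
\end{equation}
where $k$ is the jet order of the ZCR. All eight pairs occur, and we construct
seven of them from the semisimple Lie algebras of rank two. We do not list
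all the equations belonging to the pairs~\eqref{pairs}. The precise statement
is Theorem~\ref{main}.

\section{Preliminaries}

Consider an equation
\begin{equation}\label{eq}
u_t=F(t,x,u,u_1,\dots,u_n),\qquad \partial F/\partial u_n\ne0,\quad n\ge2,
\end{equation}
where $u_i$ is the $i$th $x$-derivative of $u=u_0$. All functions are complex
analytic, all statements are local near a generic point, and $\ne0$ means
``not identically zero''. We write $\partial_i=\partial/\partial u_i$ and
denote the total derivatives by $D=D_x$ and $D_t$. The \emph{order} of a
function is the largest $i$ such that it depends on $u_i$. Functions of $t,x$
have order $-1$. Let $e,h,f$ be the standard basis of $\sltwo$, with $e$ upper
triangular. Determinants of triples of matrices refer to this basis.

A ZCR is a pair of $\sltwo$-valued functions $A,B$ such that
\[
D_tA=\hD B,\qquad \hD=D-\ad A .
\]
Then $\hD_t=D_t-\ad B$ commutes with $\hD$. A gauge transformation sends $A$
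to $DS\,S^{-1}+SAS^{-1}$, and similarly for $B$. A ZCR is \emph{reducible} if
it is gauge equivalent to one with values in a proper subalgebra, that is, to
an upper triangular one.

In a contact transformation, $\bar t$ depends on $t$, and
$\bar x,\bar u,\bar u_1$ depend on $t,x,u,u_1$. It preserves $n$ and acts on
the form $A\,dx+B\,dt$, so that $A=\bar A\,D\bar x$. Two ZCR's are
\emph{equivalent} if they are related by gauge and contact transformations.
The \emph{order of a ZCR} is the least order of $A$ in its equivalence class.

Let $A$ have order $k$. Put $A_i=\partial_iA$, with $A_i=0$ for $i<0$, and
$m=2k$. If $k\ge1$ and $A$ is affine in $u_k$, then a solution $S$ of order
$<k$ of $\partial_{k-1}S=-SA_k$ lowers the order of $A$ (cf.~\cite{I-M1}). We
call this \emph{lowering}. Define
\[
P_0=(-1)^kA_k,\qquad P_{j+1}=\hD P_j+(-1)^{k-j-1}A_{k-j-1}.
\]
Then $R=P_k=\sum_i(-\hD)^iA_i$ is the \emph{characteristic matrix}.
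Integration by parts turns $D_tA=\hD B$ into
\begin{equation}\label{E}
\hD W=A_t+FR,\qquad B=W+\sum_{j=0}^{k-1}(-1)^{k-j}D^{k-1-j}(F)\,P_j,
\end{equation}
where $A_t$ is the partial derivative.

\begin{proposition}[\cite{M1}; see also {\cite[Prop.~1]{M}}]\label{char}
Gauge transformations conjugate $R$, and
\begin{equation}\label{m}
-\hD_tR=\sum_i(-\hD)^i(\partial_iF\cdot R).
\end{equation}
\end{proposition}

The matrix $R$ is uniquely determined by the property that the variation of
$A\,dx$ equals $R\,\delta u\,dx$ up to a $\hD$-exact term. Hence, as for an
Euler--Lagrange expression, $R\,(du-u_1dx)\wedge dx$ is invariant under
contact transformations.

We shall often use the rule
\[
\partial_i\hD=\hD\partial_i+\partial_{i-1}-\ad A_i,\qquad i\ge1 .
\]
Put $X=\partial_mR=(-1)^k\partial_k^2A$. For $k\ge1$ put also
$\nabla=\partial_{k-1}-\ad A_k$ and $Y=\nabla P_1+(-1)^k\partial_kA_{k-2}$.
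Induction on $j$ gives
\begin{equation}\label{top}
\partial_{k+j}P_j=X,\qquad \partial_{k+j-1}P_j=j\hD X,\qquad
\partial_{k+j-2}P_j=\binom j2\hD^2X+Y,
\end{equation}
for $j\ge0$, $j\ge1$ and $j\ge2$, respectively. The matrix $Y$ has order at
most $k+1$, and $\partial_{k+1}Y=\nabla X$.

\begin{proposition}\label{irr}
For a ZCR, the following are equivalent:
{\rm(i)} it is reducible;
{\rm(ii)} $\hD$ preserves a field of lines or of planes in $\sltwo$;
{\rm(iii)} $\Delta:=\det(R,\hD R,\hD^2R)=0$.
\end{proposition}

\paragraph*{Proof}
Clearly (i) implies (ii). The orthogonal complement of an invariant plane is
an invariant line. A gauge transformation takes such a line to $\mathbb Ce$ or
$\mathbb Ch$. Then $A$ and all $\hD^iR$ are upper triangular, which gives (iii).

Suppose (iii) holds and $R\ne0$. The matrices $\hD^iR$ span a line or a plane.
It is invariant under $\hD$, and by~\eqref{m} under $\hD_t$ as well. The
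same gauge transformation now makes both $A$ and $B$ triangular. If $R=0$,
repeated lowering makes $A$ a function of $t,x$. It can then be gauged to zero,
after which $B$ depends on $t$ only and can be gauged to zero too. $\square$

\begin{definition}\rm
A matrix $A$ of order $k\ge0$ is \emph{nondegenerate} if
$\delta:=\det(R,\hD R,X)\ne0$.
\end{definition}

\section{The classification}

\subsection{Normal forms}

\begin{proposition}\label{normal}
{\rm(1)} Suppose that $k\ge1$, $X\ne0$, and $\hD$ preserves no line. If $k=1$,
suppose also that $R$ is not a multiple of $X$. Then $A$ is nondegenerate.

{\rm(2)} A ZCR with nondegenerate $A$ of order $k$ is irreducible and has
order $k$.

{\rm(3)} Every irreducible ZCR is equivalent to one in which $A$ is
nondegenerate, or $A=f+ue$, or $A=uh+e+f$.
\end{proposition}

\paragraph*{Proof}
(1) If $k\ge2$ and $R$ were a multiple of $X$, then so would be
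$\partial_{m-1}R=k\hD X$, giving an invariant line. Thus $X$ and $R$ span a
plane, which does not depend on $u_m$. If $\delta=0$, this plane contains
$\hD R$, hence also $\partial_m\hD R=(k+1)\hD X$. It is then invariant, a
contradiction.

(2) The coefficient of $u_{m+2}$ in $\Delta$ is $\delta$, so the ZCR is
irreducible. Suppose an equivalent ZCR has $\bar A$ of order $<k$. Note that a
gauge transformation between two matrices of order $\le i$ has order $<i$. For
$k\ge2$, the matrix $\bar A\,D\bar x$ is affine in $u_k$, hence so is $A$, and
$X=0$. For $k=1$, the line spanned by $R$ does not depend on $u_2$, so it
contains $X$. In both cases $\delta=0$.

(3) Choose $A$ of least order $k$ in the class, and suppose $\delta=0$. If
$k\ge1$, then $X\ne0$ by lowering. By (1), we must then have $k=1$ and
$R=(u_2+c)X$ with $c$ of order $\le1$. As in~\cite{M}, take a contact
transformation whose $\bar x,\bar u$ are first integrals of $u_2+c=0$. Then
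$D\bar x=(u_2+c)\partial_1\bar x$. Therefore $\bar A$ is affine in $\bar u_2$
and $\bar R$ has order $\le1$. After one lowering we have order $\le1$ and
$\bar X=0$, so we can lower again. This contradicts minimality.

Hence $k=0$. Regard $A\,dx$ as a connection on the $(x,u)$-plane, with
curvature $R$. The condition $\delta=0$ says that the line spanned by $R$ is
parallel along some vector field. Transform this field to $\partial_0$ by a
point transformation, and lower. Now $\partial_0R$ is a multiple of $R=A_0$,
so $A=\phi H+A^0$ with $\phi$ a scalar and $H,A^0$ functions of $t,x$. We may
assume $H=e$ or $H=h$.

If $H=e$, the $f$-component of $A$ is nonzero by irreducibility. Triangular
gauge transformations make it $1$ and remove the $h$-component. If $H=h$, both
off-diagonal entries are nonzero. A diagonal gauge transformation and a change
of $x$ make them $1$. In both cases we take the coefficient of $H$ as the new
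$u$. $\square$

\subsection{The linear case}

For the two matrices linear in $u$, two components of $D_tA=\hD B$ express $B$
through one function $p$, and the third gives $F$. For $A=f+ue$ we obtain
\begin{equation}\label{I}
\begin{aligned}
F&=L_up:=-\tfrac12D^3p+2uDp+(Du)p,\\
B&=pf+\tfrac12(Dp)h+(up-\tfrac12D^2p)e .
\end{aligned}
\end{equation}
For $A=uh+e+f$ we obtain
\begin{equation}\label{II}
\begin{aligned}
F&=-D^2(Dp/u)+4D(up)+4Dp/u,\\
B&=\bigl(4up-D(Dp/u)\bigr)h+4p(e+f)+2(Dp/u)(e-f).
\end{aligned}
\end{equation}
The first formula is classical, and the second is Sakovich's~\cite{Sa2} in
other variables. In both cases $\Delta\ne0$. If $p$ has order $j\ge0$, then $F$
has order $j+3$. If $p=p(t,x)$, then $F$ has order $\le1$, except
in~\eqref{II} with $p_x\ne0$, where it has order $2$.

\subsection{The nondegenerate case}

Let $A$ be nondegenerate. For any function $g$, expand in the cyclic basis
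of~\cite{Sa1}:
\begin{equation}\label{c}
\hD(gX)-A_t=c_0R+c_1\hD R+c_2\hD^2R .
\end{equation}
Every $W$ is a unique combination of $X,\hD R,R$. Call its $X$-coefficient
$g$. Comparing components in the cyclic basis, we see that~\eqref{E} is
equivalent to
\begin{equation}\label{III}
F=c_0-Dc_1+D^2c_2,\qquad W=gX-c_2\hD R+(Dc_2-c_1)R .
\end{equation}
It remains to find the order of $F$. For $g$ of order $\le m+1$, consider the
equation
\begin{equation}\label{T}
\det\bigl(R,\hD R,\hD(gX)-A_t\bigr)=\Delta\,\partial_{m+1}g .
\end{equation}
The variable $u_{m+2}$ cancels from it. It is a linear first order equation in
which $\partial g/\partial x$ has the coefficient $\delta$. So its solutions
correspond to arbitrary initial data $g|_{x=x_0}$, which are functions of
$t,u,\dots,u_{m+1}$.

\begin{proposition}\label{orders}
If $g$ has order $j\ge m+2$, then $F$ has order $j+3$. If $g$ has order
$\le m+1$, then the order of $F$ is
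\begin{itemize}
\item $m+4$, if $g$ does not satisfy~\eqref{T};
\item $m+3$, if $g$ satisfies~\eqref{T} and $\partial_{m+1}^2g\ne0$;
\item at most $m+1$, if $g$ satisfies~\eqref{T} and $\partial_{m+1}^2g=0$.
\end{itemize}
\end{proposition}

\paragraph*{Proof}
The left side of~\eqref{T} equals $c_2\Delta$. If $j\ge m+2$, all $c_i$ have
order $\le j+1$ and $\partial_{j+1}c_2=\delta\,\partial_jg/\Delta\ne0$. This
proves the first claim.

Let $g$ have order $\le m+1$. Then all $c_i$ have order $\le m+2$, and $c_2$ is
a quotient of two affine functions of $u_{m+2}$, with leading coefficients
$\delta\,\partial_{m+1}g$ and $\delta$. So $c_2$ depends on $u_{m+2}$, and $F$
has order $m+4$, unless~\eqref{T} holds. If it holds, then
$c_2=\partial_{m+1}g$, and~\eqref{c} shows that $c_0,c_1$ have order $\le m+1$.
Hence $\partial_{m+3}F=\partial_{m+1}^2g$.

Finally, we exclude the order $m+2$. In that case~\eqref{E} shows that $W$ has
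order $m+1$ and $\partial_{m+1}W=aR$, where $a=\partial_{m+2}F\ne0$.
Differentiating~\eqref{E} by $u_{m+1}$ gives
$\partial_mW=(\partial_{m+1}F-Da)R-a\hD R$. Equality of the mixed derivatives
of $W$ then says that $2aX+(\partial_{m+1}a)\hD R$ is a multiple of $R$. This
contradicts $\delta\ne0$. $\square$

\begin{proposition}\label{low}
If $2\le n\le m$, then $n=m-1$ and $\det(X,\hD X,R)=0$.
\end{proposition}

\paragraph*{Proof}
By~\eqref{E}, $W$ has order $<m$, so $FR$ is affine in $u_m$. We have
$R=u_mX+R^0$, where $X,R^0$ are linearly independent and of order $<m$. Thus
both $F$ and $u_mF$ are affine in $u_m$, whence $n<m$.

Put $a=\partial_nF$, and differentiate~\eqref{m} by $u_{m+n-1}$. The matrix $B$
does not depend on this variable. Modulo $X$, formulas~\eqref{top} give
$-ka\hD X$ on the left. On the right they give
\[
(-1)^n\bigl(n\hD(aX)+\partial_{m-1}(aR)\bigr)\equiv
(-1)^n\bigl((n+k)a\hD X+(\partial_{m-1}a)R\bigr).
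\]
So $\bigl(n+k+(-1)^nk\bigr)a\hD X+(\partial_{m-1}a)R$ is a multiple of $X$.
Since $\hD X$ is not a multiple of $X$, we get $\partial_{m-1}a\ne0$, and both
claims follow. $\square$

\subsection{The borderline case}

Only $n=2k\pm1$ remains. It cannot occur for large $k$.

\begin{proposition}\label{border}
Let $A$ be nondegenerate. If $k\ge5$, then $\det(X,\hD X,R)\ne0$. If $k\ge6$,
then $n\ne2k+1$.
\end{proposition}

\paragraph*{Proof}
Assume the contrary. We multiply $R,X,Y$ and all $P_j$ by $(-1)^k$, so that
$P_0=A_k$. In~\eqref{E} this only changes the sign of $F$.

Put $z=u_k$ and $z_i=u_{k+i}$. A \emph{polynomial} will mean a polynomial in
$z_1,z_2,\dots$ with coefficients of order $\le k$, and $z_i$ has weight $i$.
Thus $P_j$ is a polynomial of weight $\le j$. Its part of weight $j$ is
$D_0^jA_k$, where $D_0=z_1\partial/\partial z+z_2\partial/\partial z_1+\cdots$.
A function is \emph{low} if its order is at most $m-3$.

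By Proposition~\ref{irr}, the matrices $X,\hD X,\hD^2X$ form a basis. Let $\Pi$
be the plane spanned by $X,\hD X$, and let $\zeta$ be a linear form with kernel
$\Pi$. Put
\[
\begin{gathered}
R=r_0X+r_1\hD X+r_2\hD^2X,\qquad w=\zeta(\hD^2X),\\
c=\partial_{m-2}r_2,\qquad \gamma=c-\binom k2 .
\end{gathered}
\]
The last formula in~\eqref{top} gives
\begin{equation}\label{Y}
\zeta(Y-\gamma\hD^2X)=0 .
\end{equation}

\paragraph*{Step 1. A linear relation}
We show that one of the following holds:
\begin{itemize}
\item[(A)] $k\ge5$, $r_2=0$, and $\gamma=-\binom k2$;
\item[(B)] $k\ge6$, $r_2\ne0$, and $\gamma=-\binom{k+1}2$;
\item[(C)] $k\ge6$, $r_2\ne0$, $\gamma=0$, and $R$ vanishes on all solutions of
the ordinary differential equation $r_2=0$.
\end{itemize}
Moreover, in cases (B) and (C) there is a low function $\nu_0$ such that
\begin{equation}\label{rel}
\zeta(\hD R)=\kappa wr_1+\nu_0\zeta(R),
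\end{equation}
where $\kappa=0$ in (B) and $\kappa=(k+1)/2$ in (C).

If $r_2=0$, we are in case (A). Otherwise $k\ge6$ and $n=m+1$. The functions
$r_0-u_m$, $r_1-ku_{m-1}$ and $r_2$ are affine in $u_{m-2}$ with low
coefficients. Write $\hD^3X=d_0X+d_1\hD X+d_2\hD^2X$, where the $d_i$ are low.
Then $\hD R=\mu X+\lambda\hD X+\nu R$, where
\[
\begin{gathered}
\nu=(Dr_2+r_1)/r_2+d_2,\qquad \mu=Dr_0+d_0r_2-\nu r_0,\qquad
\lambda=(k+1)r_0-\chi,\\
\chi=\nu r_1+\eta,\qquad \eta=kr_0-Dr_1-d_1r_2 .
\end{gathered}
\]
Here $\eta$ is affine in $u_{m-1},u_{m-2}$ with low coefficients, and
$\partial_m\lambda=k+1$.

By~\eqref{E}, $W$ has order $m$, and with $a=\partial_{m+1}F$ we have
\[
\partial_mW=aR,\qquad \partial_{m-1}W=(\partial_mF-Da)R+FX-a\hD R .
\]
Comparing the mixed derivatives modulo $R$ and $X$ gives
$\lambda\,\partial_ma+(2k+1)a=0$. Integration yields
\[
W=a_1\lambda^{-k/(k+1)}(R-\lambda X)+V,
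\]
with $a_1\ne0$ and $V$ of order $<m$. Modulo $R$, equation~\eqref{E} now reads
\[
a_1\lambda^{-k/(k+1)}
\Bigl(\mu-\frac{D\lambda}{k+1}-\lambda\frac{Da_1}{a_1}\Bigr)X\equiv A_t-\hD V .
\]
The bracket and the right side are rational in $u_m$, while the power of
$\lambda$ is not. So the bracket vanishes. It follows that
\begin{equation}\label{chi}
D\chi-\nu\chi+(k+1)d_0r_2=0\qquad\text{when }\lambda=0 .
\end{equation}
When $\lambda=0$ we have
\[
Dr_1=\frac k{k+1}\chi-\eta-d_1r_2,\qquad Dr_2=(\nu-d_2)r_2-r_1 .
\]

Use $r_1$ as a coordinate in place of $u_{m-1}$, and put $\kappa=1+c/k$. Then
$\nu=\kappa r_1/r_2+\cdots$, and the coefficient of $r_1^3$ in~\eqref{chi} is
$\kappa\bigl(1-\frac{2\kappa}{k+1}\bigr)r_2^{-2}$. Hence $\kappa=0$ or
$\kappa=(k+1)/2$, that is, $c=-k$ or $c=\binom k2$.

Since $c\ne0$, we can use $r_2$ in place of $u_{m-2}$. With low coefficients,
\[
\nu=(\kappa r_1+e_1)/r_2+\nu_0,\qquad
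\eta=e_2+(\text{a linear form in }r_1,r_2).
\]
The coefficient of $r_2^{-2}$ in~\eqref{chi} is
\[
r_1(\kappa r_1+e_1)
\Bigl[\Bigl(1-\frac{2\kappa}{k+1}\Bigr)r_1-\frac{k+2}{k+1}e_1\Bigr].
\]
For both values of $\kappa$ this forces $e_1=0$, which is~\eqref{rel}. The
coefficient of $r_1/r_2$ is then $-\kappa e_2(k+3)/(k+1)$, so $e_2=0$ in case
(C). Along a solution of $r_2=0$ we now obtain first $r_1=0$ and then $r_0=0$.

\paragraph*{Step 2. The line $\mathbb CX$ and the plane $\Pi$ have order $<k$}
A subscript $z$ denotes $\partial_k$. We first show that
$\omega:=\det(X,\hD X,X_z)=0$. Note that $\omega$ has order $\le k$. If
$\gamma\ne0$, it suffices to differentiate~\eqref{Y} by $z_2$.

In case (C), take $\zeta=\det(X,\hD X,\cdot\,)$ and suppose $\omega\ne0$. Then
$w$ equals $\omega z_2$ plus a polynomial in $z_1$, so it is irreducible. The
function
\[
N=\zeta(\hD R)-\kappa\det(X,R,\hD^2X)
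\]
is a polynomial, and $N=\nu_0\zeta(R)$ by~\eqref{rel}. Differentiating by
$u_{m-2}$, we get $cwN=\zeta(R)\,\partial_{m-2}N$. So $w$ divides one of the
two factors on the right. But $w$ does not contain $z_3$ or $z_{k-3}$, while
\[
\frac{\partial^2\zeta(R)}{\partial z_3\,\partial z_{k-3}}=\binom k3\omega,
\qquad
\frac{\partial(\partial_{m-2}N)}{\partial z_3}=\binom{k+1}3\omega .
\]
This is a contradiction.

Thus $X_z\in\Pi$. So $\Pi$ does not depend on $z_1$, and we can choose $\zeta$
of order $\le k$. We have $\partial_k\hD X=\hD X_z+\nabla X$ and
$\partial_{k+1}\hD^2X=2\hD X_z+\nabla X$. Differentiating~\eqref{Y} by $z_1$
therefore gives
\begin{equation}\label{dag}
(1-\gamma)\,\zeta(\nabla X)=2\gamma\,\zeta(\hD X_z).
\end{equation}

Next we show that $X_{zz}\in\Pi$. If $\gamma\ne0$, differentiate~\eqref{dag} by
$z_1$. In case (C), suppose $\zeta(X_{zz})=1$. Then $X,X_z,X_{zz}$ is a basis,
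and $\hD X\equiv ZX_z$ modulo $X$, where $Z-z_1$ has order $\le k$.
Differentiating by $z$ and using~\eqref{dag}, we find $\zeta(\hD X_z)=Z$ and
$w=Z^2$. Let $\tilde r$ be the $X_z$-coordinate of $R$. Then~\eqref{rel}
becomes
\[
\zeta(P_{k+1})-\kappa Z\tilde r=\nu_1\zeta(P_k)
\]
with $\nu_1$ low. Differentiation by $u_{m-2}$ shows that $Z^2\nu_1$ is a
polynomial. For $j\ge6$, the part of weight $j$ of $\zeta(P_j)$ contains the
monomial $z_2^2z_{j-4}$, so it is not divisible by $z_1$. Hence $Z$ does not
divide $\zeta(P_k)$, and $\nu_1$ is a polynomial of weight $\le1$. But then the
part of weight $k+1$ of $\zeta(P_{k+1})$ is divisible by $z_1$, a
contradiction.

If $X$ and $X_z$ were independent, they would span $\Pi$, and $\Pi$ would not
depend on $z$. Then $\zeta(\hD X_z+\nabla X)=0$. Since $\gamma\ne-1$, this
and~\eqref{dag} give $\hD X_z\in\Pi$, so $\Pi$ would be invariant. Therefore
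$X_z$ is a multiple of $X$. Now~\eqref{dag} gives $\nabla X\in\Pi$, hence
$\partial_k\hD X\in\Pi$. The step is complete.

\paragraph*{Step 3. Reduction to $A=\rho e+\sigma f$}
A gauge transformation of order $<k$ makes $\mathbb CX$ and $\Pi$ constant. If
$X$ is nilpotent, then $\Pi=X^\perp$. If $X$ is a multiple of $h$, then $\Pi$
is not spanned by $h,e$ or by $h,f$, for otherwise $A$ would be triangular.
Two possibilities remain:
\[
\begin{array}{llll}
\text{(N)}&A=\rho e+bh+\sigma f,&(E_0,E_1,E_2)=(e,\,h,\,-2f),&\tau=\sigma;\\[2pt]
\text{(S)}&A=\rho h+\sigma(e+f),&(E_0,E_1,E_2)=(h,\,2(e-f),\,-4(e+f)),&\tau=\rho.
\end{array}
\]
In both, $\sigma\ne0$, the functions $\sigma,b$ are affine in $z$, and
$X=ME_0$ with $M=\rho_{zz}\ne0$. Moreover $\hD E_0\equiv\sigma E_1$ modulo
$E_0$, and $\hD E_1\equiv\tau E_2$ modulo $E_0,E_1$.

Write $P_j=p_jE_0+q_jE_1+s_jE_2$, and use $v=p_0=\rho_z$ as a coordinate in
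place of $z$. By~\eqref{top} and~\eqref{Y}, the function $s_1$ has order $<k$,
the functions $q_1,s_2$ have order $\le k$, and
\[
\partial_vq_1=\sigma,\qquad \partial_vs_2=(1+\gamma)\sigma\tau .
\]
By induction, $p_j,q_j,s_j$ have weights at most $j,j-1,j-2$ for $j\ge2$. Their
parts of these weights, marked by bars, satisfy
\[
\bar p_{j+1}=D_0\bar p_j,\qquad \bar q_{j+1}=D_0\bar q_j+\sigma\bar p_j,\qquad
\bar s_{j+1}=D_0\bar s_j+\tau\bar q_j,
\]
starting from $p_0,q_1,s_2$, respectively. In case (A) we have $s_k=0$. In
cases (B) and (C), relation~\eqref{rel} becomes
\begin{equation}\label{rel2}
s_{k+1}-\kappa\tau q_k=\nu_1s_k
\end{equation}
with $\nu_1$ low. Since $\partial_{m-2}s_k=cM\sigma\tau$, the function $\nu_1$
is a polynomial of weight $\le1$.

Put $j=k-2$ and $\kappa=0$ in case (A), and $j=k-1$ otherwise. Then
$\bar s_{j+2}=\kappa\tau\bar q_{j+1}$, provided that $z_1=0$ in cases (B)
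and~(C).

To evaluate this, freeze the variables of order $<k$ and let $v=v(\xi)$, so
that $D_0$ becomes $d/d\xi$, denoted by a prime. Put $J=\int_0^\xi\sigma$,
$I=\int_0^\xi\tau$ and $K=\int_0^\xi\sigma I$. By the recursion,
differentiating $J\bar p_j+\bar q_j$ or $K\bar p_j+I\bar q_j+\bar s_j$ raises
$j$ by one. Hence at $\xi=0$,
\[
\bar q_{j+1}=(Jv'+q_1)^{(j)},\qquad
\bar s_{j+2}=(Kv''+2\sigma Iv'+s_2)^{(j)}.
\]
Take $v=v(0)+\alpha\xi^i+\beta\xi^l$ with $i+l=j$, where $i=1$ in case (A) and
$i=2$ otherwise. Put $S=\sigma_v/\sigma$ and $T=\tau_v/\tau$. Write
$\Sym\phi(i,l)=\phi(i,l)+\phi(l,i)$, so that $\Sym l=j$. The coefficient of
$\alpha\beta$ gives
\[
\Sym\frac{l(i+j+3)}{i+2}\Bigl(S+\frac T{i+1}\Bigr)+(1+\gamma)(S+T)
=\kappa S\Bigl(1+\Sym\frac l{i+1}\Bigr).
\]

In cases (A) and (B), $\kappa=0$ and $1+\gamma=-j(j+3)/2$. Since
$\frac{i+j+3}{i+2}<\frac{j+3}2$, the coefficients of $S$ and $T$ are both
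negative. In case (C), move everything to the left. The coefficient of $T$ is
positive, and that of $S$ is
\[
\Sym\ l(i+j+3)\Bigl(\frac1{i+2}-\frac1{2i+2}\Bigr)>0 .
\]
So in every case $T=-\theta S$ with a constant $\theta>0$.

In (S), this means $\rho=\rho_0\sigma^{-\theta}$, where $\rho_0$ does not
depend on $z$. Also $\sigma_z\ne0$, because $M\ne0$. Up to terms independent of
$z$, we have $q_1=\sigma\rho_z-\sigma_z\rho$, and the $E_2$-component of $Y$ is
$\rho_zq_1$. By~\eqref{Y}, this component equals $\gamma\sigma\rho\rho_{zz}$.
The terms in $\sigma^{-2\theta-1}$ give $\gamma=1$, which is false.

So we are in (N), where $T=S$. Hence $\sigma_z=0$. A diagonal gauge
transformation of order $<k$ makes $b$ independent of $z$, and a unipotent one
then removes $b$. Now $A=\rho e+\sigma f$ with $\sigma$ of order $<k$, and in
components
\begin{equation}\label{rec}
\hD(p,q,s)=(Dp+2\rho q,\ Dq+\sigma p+2\rho s,\ Ds+\sigma q).
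\end{equation}
With $y=u_{k-1}$, we have $P_1=(Dv-\rho_y,\ \sigma v,\ \sigma_y/2)$,
and~\eqref{Y} reads
\begin{equation}\label{syy}
\sigma_{yy}=2\gamma M\sigma^2 .
\end{equation}
Along a curve, let $\varphi'=\sigma\psi$ and $\psi'=\rho\varphi$, and put
$\{P\}=p\varphi^2+2q\varphi\psi+2s\psi^2$. Then~\eqref{rec} gives
$\{P\}'=\{\hD P\}$.

\paragraph*{Step 4. Cases (A) and (B) are impossible}
By~\eqref{syy}, $M$ does not depend on $z$, and $\sigma_{yy}\ne0$. Thus all
$P_j$ are polynomials in $D^iy$, $i\ge1$. In this step we give $D^iy$ the
weight $i$. For $j\ge1$, the components $p_j,q_j,s_j$ have weights at most
$j+1,j,j-1$. Their top parts are obtained from the top part of $P_1$ by
iterating~\eqref{rec}, with $\rho$ replaced by $\frac12M(Dy)^2$ and with the
variables of order $<k-1$ frozen.

Put $j=k-1$ in case (A) and $j=k$ in case (B). Then
$\sigma_{yy}=-j(j+1)M\sigma^2$. In case (A) we have $s_{j+1}=0$. In case (B),
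$\nu_1$ in~\eqref{rel2} again has weight $\le1$, so the top part of $s_{j+1}$
vanishes when $Dy=0$. Twice this top part is the $j$th derivative at $\xi=0$ of
\[
(My'\varphi^2)'-\tfrac12M_yy'^2\varphi^2+\sigma_y\psi^2,
\]
where $\varphi'=\sigma\psi$, $\psi'=\frac12My'^2\varphi$, $\varphi(0)=0$ and
$\psi(0)=1$.

Take $y=y(0)+\varepsilon$, where $\varepsilon=\alpha\xi^i+\beta\xi^l$ and
$i+l=j$, with $i,l\ge1$ in case (A) and $i,l\ge2$ in case (B). To the order
needed, $\varphi=\sigma\xi+\sigma_y\int\varepsilon$ and
$\psi=1+\frac12M\sigma\int\xi\varepsilon'^2$. The coefficient of
$\alpha\beta\xi^j$ is
\[
(j+1)\Bigl(jM_y\sigma^2+2M\sigma\sigma_y\Sym\frac l{i+1}\Bigr)
-ilM_y\sigma^2+\sigma_{yyy}+\frac{2il}jM\sigma\sigma_y .
\]
It must vanish. Substituting
$\sigma_{yyy}=-j(j+1)(M_y\sigma^2+2M\sigma\sigma_y)$, we obtain
\[
\sigma M_y=2M\sigma_y\Bigl(\frac1j-\frac{(j+1)(j+2)}{(i+1)(l+1)}\Bigr).
\]
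In case (A), $j\ge4$ and we take $i=1,2$. In case (B), $j\ge6$ and we take
$i=2,3$. In both cases the two values of $(i+1)(l+1)$ differ. So $\sigma_y=0$,
contrary to $\sigma_{yy}\ne0$.

\paragraph*{Step 5. Case (C) is impossible}
Now $\sigma_{yy}=0$. We return to the original weights, use the coordinates
$v_i=D^iv$, and put $j=k-2\ge4$. For a polynomial $\Lambda$ of weight $\le j$,
let
\[
[\Lambda]_i=i!\,l!\,\frac{\partial^2\Lambda}{\partial v_i\,\partial v_l}
\quad(l=j-i),\qquad [\Lambda]=[\Lambda]_1-[\Lambda]_2 .
\]
If $\phi_1,\phi_2$ have order $\le k$, then
$[\phi_1D^j\phi_2]_i=j!\,\phi_1\partial_v^2\phi_2$, so $[\phi_1D^j\phi_2]=0$.

We have $s_k=c\sigma^2v_j$ plus terms of lower weight. Suppose that $\Lambda$
vanishes on the solutions of $s_k=0$. Subtracting a multiple of $s_k$ leaves a
low function with the same property, which must be zero. Hence $[\Lambda]=0$.
By (C), all components of $P_k,P_{k+1},P_{k+2}$ vanish on these solutions.

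By~\eqref{rec}, these components are sums of products with constant
coefficients. Each product consists of total derivatives of one \emph{source},
$\partial_i\rho$ or $\partial_i\sigma$, and of factors $\rho,\sigma$. Each
application of $\hD$ adds either one derivative or one factor. If $\phi$ has
order $k-b$, then $D^a\phi$ has weight $\le\max(a-b,0)$. Only products of
weight $j$ with two factors of positive weight contribute to $[\,\cdot\,]$.

Consider first $\Lambda_1=s_{k+1}-\frac{k+1}2\sigma q_k$. The only product of
weight $>j$ is $\sigma^2v_{j+1}$, and it cancels. The contributing products are
$\sigma\,D^{i+1}\sigma\,v_l$. To find their coefficients, treat $v,\sigma,\rho$
as independent and set $\rho=0$. The source $v$ then gives $(vJ)^{(k)}$ in
$q_k$ and $\frac12(vJ^2)^{(k+1)}$ in $s_{k+1}$, at $\xi=0$. So the coefficient
is $(k+1)!/(2\,(i+2)!\,l!)$. Up to a term independent of $i$,
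\[
[\Lambda_1]_i=\tfrac12(k+1)!\,\sigma\sigma_yz_v\,\Sym\frac1{(i+1)(i+2)} .
\]
By strict convexity, the last sum differs for $i=1$ and $i=2$. Since
$z_v=1/M\ne0$, we conclude that $\sigma_y=0$.

Now $\sigma$ has order $\le k-2$. Consider
\[
\Lambda_2=s_{k+2}-(k+1)\sigma q_{k+1}+\binom{k+1}2\sigma^2p_k .
\]
The product $\sigma^2D^i\partial_i\rho$ has the coefficient
$\pm\binom{k-i}2$, which vanishes for $i=k$ and $i=k-1$. The only other product
of weight $>j$ is $\sigma\,D\sigma\,v_{j+1}$. We remove it by subtracting a
constant multiple of $D\sigma\,q_k$, which adds no contributing products. The
contributing products are then $\sigma\,D^{i+2}\sigma\,v_l$ and
$\sigma^3D^i\rho\,v_l$.

To find the coefficient of the latter, put $\sigma=1$, $\rho=\xi^i$ and
$v=\xi^l$. The basic solutions of $\varphi''=\rho\varphi$ begin with
$1+b_0\xi^{i+2}$ and $\xi+b_1\xi^{i+3}$, where $b_0=1/((i+1)(i+2))$ and
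$b_1=1/((i+2)(i+3))$. By $\{P\}'=\{\hD P\}$, the source $v$ gives
\[
2\,k!\,b_0,\qquad (k+1)!\,(b_0+b_1),\qquad (k+2)!\,b_1
\]
in $p_k,q_{k+1},s_{k+2}$, respectively. Their total in $\Lambda_2$ is
\[
(k+1)!\,(b_1-b_0)=-\frac{2(k+1)!}{(i+1)(i+2)(i+3)} .
\]
Since $\rho_v=vz_v$ and $\partial_vD^2\sigma=z_v\,\partial_{k-2}\sigma$, we
obtain
\[
0=z_v\bigl(C\sigma\,\partial_{k-2}\sigma+C'\sigma^3v\bigr)
\]
with constants $C,C'$. Strict convexity again gives $C'\ne0$. This is
impossible, because $\sigma$ does not depend on $v$. The proposition is
proved. $\square$

\subsection{The exceptional pairs}

The notation of the preceding proof is no longer in force.

\begin{proposition}\label{ex}
For each pair in~\eqref{pairs} there is an equation of order $n$ with an
irreducible ZCR of order $k$.
\end{proposition}

\paragraph*{Proof}
We start with two remarks on matrices $A=f+b_1h+b_2e$. First, such an $A$ is
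gauge equivalent to $f+Ue$ with $U=b_2+b_1^2-Db_1$. Second, if $\hD$ preserves
a line, then $A$ can be made triangular, so that
$D\phi+\phi^2=2b_1\phi+b_2$ has a solution $\phi$. There is no solution if $A$
has order $k\ge1$, $b_1$ is affine in $u_k$, and $b_2$ is not. Indeed, $\phi$
would have order $<k$, and $b_2$ would be affine in $u_k$.

For $(3,1)$, take $u_t=D(u_2^{-1/2})$, a potential form of the Harry Dym
equation. Here $U=u_2$ satisfies $D_tU=L_U(-2U^{-1/2})$. By~\eqref{I} there is
a ZCR with $A=f+u_2e$, which is gauge equivalent to $f-u_1h-u_1^2e$. The
characteristic matrix $\hD^2e$ is not a multiple of $e$, so
Proposition~\ref{normal} applies.

For the other pairs, let $\mathfrak h$ be of type $A_1\times A_1$, $A_2$, $C_2$
or $G_2$. Put $k=2,3,4,5$ and $d=2,3,4,6$, respectively. Label the negative
simple root vectors $f_1,f_2$ so that $g_i=(\ad f_1)^if_2$ is nonzero exactly
for $i\le k-2$. Let $y=u_{k-1}$ and let $w$ be any function. Put $F=w$, except
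for $G_2$, where $F=Dw/y$. Then
\[
\mathcal A=f_1+yf_2,\qquad
\mathcal B=\sum_{i=0}^{k-2}D^{k-2-i}(F)\,g_i
\quad\bigl({}+w\,[f_2,g_3]\ \text{ for }G_2\bigr)
\]
is an $\mathfrak h$-valued ZCR of $u_t=F$. This follows by substitution, since
$[f_2,g_i]=0$ except for $i=3$ in $G_2$.

Identify $\sltwo$ with the principal subalgebra having $f=f_1+f_2$. Normalize
the Killing form by $\langle e,f\rangle=1$. The orthogonal complement of
$\sltwo$ is an irreducible module, with a highest vector $v$ satisfying
$[h,v]=2(d-1)v$. Let $\omega$ be the second fundamental coweight, and put
$\sigma=Dy/y$. The gauge transformation $y^\omega$ takes $\mathcal A$ to
$f+\sigma\omega$.

By Drinfeld and Sokolov~\cite[\S6]{D-S}, a gauge transformation with values in
the positive unipotent subgroup takes this to $f+Ue+\Theta v$. Here $U$ and
$\Theta$ are homogeneous polynomials of degrees $2$ and $d$ in
$\sigma,D\sigma,\dots$, where $D^i\sigma$ has degree $i+1$.

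Let $n_1$ be the component of height one of the logarithm of this
transformation. The components of height zero give $[n_1,f]=-\sigma\omega$.
Pairing the components of height one with $f$ gives
$U=D\langle n_1,f\rangle+\frac12\sigma^2\langle\omega,\omega\rangle$. Thus
\[
U=-aD\sigma+(a^2+b)\sigma^2,\qquad a=\tfrac12\langle\omega,h\rangle,\qquad
b=\tfrac12\langle\omega,\omega\rangle-a^2 .
\]
We have $b>0$, since $\omega$ is not proportional to $h$. So $A=f+Ue$ is gauge
equivalent to $f+a\sigma h+b\sigma^2e$. By the remarks above and
Proposition~\ref{normal}, any ZCR with this $A$ is irreducible and of
order~$k$.

Let $\mathcal B$ now denote the transformed matrix, let $B_0$ be its projection
to $\sltwo$, and put $q=\langle\mathcal B,v\rangle$. Then $q$ is a nonzero
constant times $w/y$, or times $w/y^2$ for $G_2$. So $q$ can be prescribed
freely.

Pairing the zero curvature equation with $v$ gives
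$\langle\mathcal B,[f,v]\rangle=-Dq$. Pairing $[v,\mathcal B]$ with $e,h,f$ then
shows that its projection to $\sltwo$ is $(d-1)qh-(Dq)e$. With
$B=B_0-(d-1)\Theta q\,e$, the projection of the zero curvature equation becomes
\begin{equation}\label{proj}
D_tA-\hD B=\bigl(\Theta\,Dq+(d-1)D(\Theta q)\bigr)e .
\end{equation}
If $\Theta$ were zero, $w=u_2$ would give a ZCR of order $k$ for an equation of
order $2$, or of order $4$ for $G_2$. This contradicts Proposition~\ref{low}.
Hence $\Theta\ne0$, and its order lies between $k$ and $k+d-1$.

Put $p=\Theta^{-1/d}$ and $q=p^{d-1}\vartheta$. The right side of~\eqref{proj}
becomes $d\,p^{-1}(D\vartheta)\,e$. For $\vartheta=1$ we obtain a ZCR. In the
first three cases $2\le n\le2k-1$, so $n=2k-1$ by Proposition~\ref{low}, and
$\Theta$ has order $2k-1$. For $G_2$ we have $6\le n\le11$, so $n=11$ by
Propositions~\ref{low} and~\ref{border}. This gives $(3,2)$, $(5,3)$, $(7,4)$
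and $(11,5)$.

Finally, in the first three cases take
$\vartheta=Up^2-\frac12pD^2p+\frac14(Dp)^2$. Then $D\vartheta=p\,L_Up$.
By~\eqref{I}, $(L_Up)\,e$ lies in the image of $\hD$, so it can be absorbed
in $B$. Now $n=2k+1$, which gives $(5,2)$, $(7,3)$ and $(9,4)$. $\square$

\subsection{The result}

\begin{theorem}\label{main}
Let $n\ge2$. An equation of order $n$ together with an irreducible
$\sltwo$-valued ZCR is equivalent to one of the following.
\begin{itemize}
\item[\rm(I)] $u_t=-\frac12D^3p+2uDp+u_1p$, where $n\ge3$ and $p$ is any
function of order $n-3$. The ZCR is~\eqref{I}.

\item[\rm(II)] $u_t=-D^2(Dp/u)+4D(up)+4Dp/u$, where $p$ is any function of
order $n-3$, with $p_x\ne0$ if $n=2$. The ZCR is~\eqref{II}.

\item[\rm(III)] $u_t=c_0-Dc_1+D^2c_2$, with $c_i$ defined by~\eqref{c}, where
$A$ is any nondegenerate matrix of order $k$ and $n\ge2k+4$. If $n>2k+4$, then
$g$ is any function of order $n-3$. If $n=2k+4$, then $g$ is any function of
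order $\le n-3$ that does not satisfy~\eqref{T}. The ZCR is given
by~\eqref{III} and~\eqref{E}.

\item[\rm(IV)] The same formulas, where $n=2k+3$, $A$ is any nondegenerate
matrix of order $k$, and $g$ is any solution of~\eqref{T} that is not affine in
$u_{2k+1}$.

\item[\rm(E)] The same formulas, where $(n,k)$ is one of the
pairs~\eqref{pairs}, $A$ is nondegenerate of order $k$, and $g$ is a solution
of~\eqref{T} that is affine in $u_{2k+1}$.
\end{itemize}
Conversely, all data in {\rm(I)--(IV)} give an equation of order $n$ with an
irreducible ZCR. Case {\rm(E)} occurs exactly for $n=3,5,7,9,11$.

An equation of order $n$ with an irreducible ZCR of order $k$ exists if and
only if $n\ge2k+3$, or $(n,k)=(2,0)$, or $(n,k)$ is one of the
pairs~\eqref{pairs}.
\end{theorem}

\paragraph*{Proof}
Apply Proposition~\ref{normal}. The linear matrices give (I) and (II). For a
nondegenerate matrix, Proposition~\ref{orders} gives (III), (IV), or
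$n\le2k+1$. In the last case, Propositions~\ref{low} and~\ref{border} leave
only $n=2k-1$ with $2\le k\le4$, and $n=2k+1$ with $1\le k\le5$. These are the
pairs~\eqref{pairs}, and all of them occur by Proposition~\ref{ex}.

The converse is contained in Section~2.2 and in Propositions~\ref{normal}
and~\ref{orders}. For $k=0$, family (II) realizes every $n\ge2$. For $k\ge1$,
the matrix $f+u_k^2e$ is nondegenerate, by Proposition~\ref{normal}(1) and the
remarks opening the proof of Proposition~\ref{ex}. So (III) and (IV) realize
every $n\ge2k+3$. $\square$

\bigskip

For $n=2$, only (II) is present, with $p=\beta(t,x)$. The substitution
$u\mapsto1/u$ turns it into
\[
u_t=\beta_xu^2u_{xx}+2\beta_{xx}u^2u_x+4\beta u_x
+(\beta_{xxx}-4\beta_x)u^3-4\beta_xu ,
\]
which is the theorem of~\cite{M}. For even $n\ge4$, the list consists of
(I)--(III), and the bound $k\le(n-4)/2$ is sharp. In particular, every
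irreducible ZCR of a fourth order equation is equivalent to one with
$A=A(t,x,u)$.

We close with the relation to equations describing pseudospherical surfaces.
The characterizations in~\cite{C-T,K-T,Rey} concern $k=0$, and they include
reducible ZCR's, which we disregard. By Proposition~\ref{normal}(2), no gauge
or contact transformation brings a ZCR from (III), (IV) or (E) with $k\ge1$
into that setting. Conversely, Theorem~\ref{main} shows that in orders $2$ and
$4$, and only in these, no irreducible ZCR is lost by assuming $k=0$.

We have not determined when two members of the list are equivalent, and we do
not claim that the equations in Proposition~\ref{ex} are new. An explicit
description of all equations in case (E) is not given here.

\end{document}
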